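# A short proof of the classification of two-level orthogonal arrays of strength d with d + 2 columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufken and Tang classified the two-level orthogonal arrays of strength $d$ with $d+2$ columns in four theorems, one for each combination of parities of the strength and the index. We give a single short proof of all four, starting from the definition. Such an array is determined by the multiplicities of one row and its $d+2$ neighbours. The Stufken–Tang representative of an isomorphism class turns out to be the member for which this list is lexicographically least. As a by-product we obtain a product formula for the generating function of the number of classes.

## 1. The theorem and earlier work

Fix integers $d\ge2$ and $\lambda\ge1$. Put $m=d+2$, and write $[r]=\{1,\dots,r\}$. Throughout, an *array* is an $OA(\lambda2^d,m,2,d)$. This is a matrix with $m$ columns and entries $\pm1$ in which any $d$ columns show each sign pattern exactly $\lambda$ times.

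We ignore the order of the rows and identify an array with its multiplicity function $N:\{\pm1\}^m\to\mathbb Z_{\ge0}$. Two arrays are *isomorphic* if one is obtained from the other by permuting columns and switching the signs of columns.

Define
$$\chi_j(x)=\prod_{i\in[m]\setminus\{j\}}x_i\qquad(1\le j\le m+1),$$
so that $\chi_{m+1}(x)=x_1\cdots x_m$. The *J-vector* of an array has entries $J_j=\sum_xN(x)\chi_j(x)$. For $u\in\mathbb R^{m+1}$ put
$$N_u(x)=\frac14\Big(\lambda+\sum_{j=1}^{m+1}u_j\chi_j(x)\Big).$$

A *solution* is an integer vector $(u,k)=(u_1,\dots,u_{m+1},k)$ such that
$$\lambda+u_1+\dots+u_{m+1}=4k,\qquad u_1\equiv\dots\equiv u_m\equiv\lambda\pmod 2.\tag{1}$$
Note that (1) forces $u_{m+1}\equiv(m+1)\lambda\pmod2$. A solution is *reduced* if one of the following holds:

- **(A)** $m$ is even and $u_1\le\dots\le u_m\le-|u_{m+1}|$.
- **(B)** $m$ is even, $u_1\le\dots\le u_{m-1}\le-|u_m|$ and $u_{m+1}<-|u_m|$.
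- **(C)** $m$ is odd, $u_1\le\dots\le u_{m-1}\le-|u_m|$ and $u_{m+1}\le0$.

**Theorem (Stufken and Tang [6, Theorems 1–4]).** *As $(u,k)$ runs over the reduced solutions with $k\ge0$, the functions $N_u$ are arrays, and they represent every isomorphism class exactly once. The array $N_u$ has J-vector $2^du$ and least multiplicity $k$. Each of these solutions satisfies $|u_j|\le\lambda$ for all $j$, with strict inequality if $\lambda$ is odd.*

### Relation to the four original statements

With the columns numbered from right to left, our J-vector is that of [6]. Conditions (A), (B), (C) are the conditions (15), (16), (17) that define a "$\mathbf J^*$-vector" there.

For odd $\lambda$, (1) is equation (18) or (25) of [6], together with its parity conditions. The bound $|u_j|<\lambda$ reads $|u_j|\le\lambda-2$ for odd $u_j$ and $|u_j|\le\lambda-1$ for even $u_j$. The strict inequality in (B) reads $u_{m+1}\le-|u_m|-2$. This gives Theorems 1 and 3 of [6].

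For even $\lambda$, all the $u_j$ are even, and [6] takes the integers $u_j/2$ as unknowns. Halving the equation and the inequalities gives equations (22) and (27) of [6] with their side conditions. This gives Theorems 2 and 4.

The bounds on $|u_j|$ are imposed as side conditions in [6]. The statement above shows that they hold automatically.

### Earlier work

Seiden and Zemach [5] classified the two-level orthogonal arrays of strength $d$ with $d+1$ columns. For $d+2$ columns, Blum, Schatz and Seiden [1] proved nonexistence for odd $\lambda<d$, and Stufken and Tang [6] obtained the full classification. Kilpatrick and Bulutoglu [2] later gave a simpler classification for even $d$, but up to OD-equivalence, which is coarser than isomorphism. I know of no proof of the isomorphism classification other than that of [6].

That proof rests on the theory of J-characteristics. It uses Hadamard inversion, a vanishing criterion for strength, a four-part divisibility lemma and an inequality between J-characteristics (Lemmas 1–4). It then constructs normal forms by three separate procedures (Propositions 1 and 2). The four parity cases are treated separately: one is proved in full, one is outlined, and two are left to the reader. Six further lemmas, with proofs omitted, list the solutions.

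### What is new

The proof in Section 2 quotes no results and treats all four cases together. It makes two simplifications.

1. One recurrence, which is just the definition of strength, gives the formula for $N$ and necessary and sufficient conditions for integrality at the same time. Lemmas 1–4 of [6] are not needed, and the classification does not split according to the parity of $\lambda$.
2. One extremal choice replaces the three normalisation procedures: take the member of the class for which $(k,u_1,\dots,u_m)$ is lexicographically least.

Section 3, which the proof does not use, replaces the six listing lemmas by one change of variables and derives the generating function for every $d$. A special case confirms a formula recorded as empirical in [3].

The coordinates $u_j$ and the normal forms are due to Stufken and Tang, as is the parity idea in Step 4 below. Propagating multiplicities through the cube is the classical way to handle $d+1$ columns. Lexicographically least representatives are a standard device in computer enumeration; see, for example, [4].

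## 2. Proof of the theorem

We identify a point of $\{\pm1\}^m$ with the set $S\subseteq[m]$ of positions where it equals $-1$.

It is convenient to remove the absolute values from (A)–(C). A solution is reduced if and only if it satisfies both of the following.

- **(R1)** $u_1\le\dots\le u_m$ and $u_{m-1}+u_m\le0$.
- **(R2)** For odd $m$: $u_{m+1}\le0$. For even $m$: $u_m+u_{m+1}\le0$, and $u_m\le0$ in case of equality.

Indeed, (R1) is the chain $u_1\le\dots\le u_{m-1}\le-|u_m|$, which holds under each of (A), (B), (C). For even $m$, the case $u_m\le u_{m+1}$ of (R1) and (R2) is (A), and the case $u_m>u_{m+1}$ is (B).

### Step 1. Arrays are the nonnegative functions $N_u$ with $(u,k)$ a solution

Fixing $d$ of the $m$ coordinates leaves a square of four points. So an array is a nonnegative integer function obeying the *square rule*: its sum over every square is $\lambda$.

For distinct $i,j\in S$ the rule gives
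$$N(S)=\lambda-N(S\setminus\{i\})-N(S\setminus\{j\})-N(S\setminus\{i,j\}).$$
By induction on $|S|$, a real function obeying the square rule is determined by its *star*
$$\big(N(\emptyset),N(\{1\}),\dots,N(\{m\})\big),$$
and it is integer-valued exactly when its star is integral.

Every $N_u$ obeys the square rule, because each $\chi_j$ contains at least one of the two free variables of a square and so sums to zero on it. At the point $\{j\}$ we have $\chi_j=1$ and $\chi_i=-1$ for all $i\ne j$. Writing $k=N_u(\emptyset)$, we therefore have
$$4k=\lambda+u_1+\dots+u_{m+1},\qquad u_j=2k+2N_u(\{j\})-\lambda\quad(j\le m).\tag{2}$$

For any prescribed star, these equations determine a unique $u$: first $u_1,\dots,u_m$, and then $u_{m+1}$. They also show that the star is integral exactly when $(u,k)$ is a solution. Hence $(u,k)\mapsto N_u$ is a bijection from the solutions to the integer functions obeying the square rule.

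### Step 2. The effect of isomorphisms

Permuting the columns permutes $u_1,\dots,u_m$ in the same way and fixes $u_{m+1}$ and $k$.

The set of indices $j$ with $\chi_j(S)=-1$ is
$$S^*=\begin{cases}S&\text{if }|S|\text{ is even},\\ [m+1]\setminus S&\text{if }|S|\text{ is odd}.\end{cases}$$
Since the $\chi_j$ are monomials, switching the signs of the columns in $S$ negates $u_j$ for $j\in S^*$ and fixes the other $u_j$. It replaces $k$ by
$$N_u(S)=k-\frac12\sum_{j\in S^*}u_j.\tag{3}$$

### Step 3. Every class has a reduced member

In a given class, choose the array for which $(k,u_1,\dots,u_m)$ is lexicographically least. Then $k\ge0$, as $k$ is a multiplicity. Since we may permute columns, $u_1\le\dots\le u_m$. Since no switch lowers $k$, (3) gives $\sum_{j\in S^*}u_j\le0$ for every $S$.

- Taking $S=\{m-1,m\}$ gives $u_{m-1}+u_m\le0$.
- For odd $m$, taking $S=[m]$ gives $u_{m+1}\le0$.
- For even $m$, taking $S=[m-1]$ gives $u_m+u_{m+1}\le0$. In case of equality, this switch fixes $k,u_1,\dots,u_{m-1}$ and negates $u_m$, so $u_m\le0$ by minimality.

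Thus (R1) and (R2) hold.

### Step 4. A reduced solution has $\min N_u=k$

By (R1), any two of $u_1,\dots,u_m$ have a nonpositive sum.

If $m$ is even, (R2) extends this to any two of $u_1,\dots,u_{m+1}$, and $|S^*|$ is always even. If $m$ is odd, then $u_{m+1}\le0$, and $|S^*\cap[m]|$ is always even. In either case, grouping terms in pairs gives $\sum_{j\in S^*}u_j\le0$.

By (3), $N_u(S)\ge k=N_u(\emptyset)$ for all $S$. In particular, by Step 1, every reduced solution with $k\ge0$ gives an array.

### Step 5. The reduced member is unique

Suppose that reduced solutions $(u,k)$ and $(v,k')$ give isomorphic arrays. By Step 4, $k=k'$, so $\sum_j u_j=\sum_j v_j$.

By Step 2, isomorphisms preserve $|u_{m+1}|$ and the multiset $\{|u_1|,\dots,|u_m|\}$. By (R1), this multiset is listed in nonincreasing order, so $|u_j|=|v_j|$ for all $j$. For $j<m$ both entries are nonpositive, so $u_j=v_j$. It follows that
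$$u_m+u_{m+1}=v_m+v_{m+1}.$$
If $u\ne v$, the vectors must therefore differ in both of the last two coordinates. Then $v_m=-u_m\ne0$ and $v_{m+1}=-u_{m+1}\ne0$, and both displayed sums are zero. So one of $u,v$ violates (R2), a contradiction.

### Step 6. The J-vector and the bounds

The classification is now proved, and it remains to read off $J$. The monomials $\chi_j$ and $\chi_i\chi_j$ for $i\neq j$ are nonconstant, so they sum to zero over the cube. Hence $J_j=2^mu_j/4=2^du_j$.

An array has $\lambda2^d$ rows, so $|u_j|\le\lambda$, with equality only if $\chi_j$ is constant on the rows. In that case choose $i\in[m]\setminus\{j\}$. On the rows, $\chi_i$ agrees up to a fixed sign with $\chi_i\chi_j$, which is $x_ix_j$ (or $x_i$ if $j=m+1$). This sums to zero over the rows because $d\ge2$. Thus $u_i=0$, and $\lambda$ is even by (1). ∎

By (2), ordering arrays lexicographically by $(k,u_1,\dots,u_m)$ is the same as ordering them by their stars. So the Stufken–Tang representative of a class is exactly its member with the lexicographically least star.

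## 3. Listing and counting the classes

Taking the slacks in (R1) and (R2) as new variables gives an explicit list.

**Corollary 1.** *The isomorphism classes correspond bijectively to the tuples of nonnegative integers $(k,a,b,c,c_1,\dots,c_d)$ satisfying*
$$\lambda=4k+2c+\sum_{j=1}^d2jc_j+\begin{cases}da+(d+2)b&(d\text{ odd}),\\(d+1)(a+b)&(d\text{ even}),\end{cases}\tag{4}$$
*where for even $d$ we also require $a\le b$ when $c=0$. The corresponding array is $N_u$, where*
$$\begin{aligned}
u_j&=-a-b-2\sum_{i=j}^{d}c_i\qquad(1\le j\le m-1),\\
u_m&=a-b,\\
u_{m+1}&=\begin{cases}-2c&(d\text{ odd}),\\ b-a-2c&(d\text{ even}).\end{cases}
\end{aligned}$$

*Proof.* These formulas are a linear change of variables, with inverse
$$2c_j=u_{j+1}-u_j,\qquad 2a=u_m-u_{m-1},\qquad 2b=-u_{m-1}-u_m,$$
$$2c=\begin{cases}-u_{m+1}&(d\text{ odd}),\\-u_m-u_{m+1}&(d\text{ even}).\end{cases}$$
Substitution turns the equation in (1) into (4). Conditions (R1) and (R2) say exactly that the new variables are nonnegative and, for even $d$, that $a\le b$ when $c=0$.

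For a solution, the congruences in (1) and $u_{m+1}\equiv(m+1)\lambda\pmod 2$ show that the new variables are integers. Conversely, integers satisfying (4) give an integer vector $u$ with $u_j\equiv a+b\equiv\lambda\pmod2$ for $j\le m$. Now apply the theorem. ∎

Let $g(\lambda,d)$ be the number of isomorphism classes, and set $g(0,d)=1$. Put
$$P_d(q)=(1-q^2)(1-q^4)\prod_{j=1}^d(1-q^{2j}).$$

**Corollary 2.** *For every $d\ge2$,*
$$\sum_{\lambda\ge0}g(\lambda,d)\,q^\lambda=
\begin{cases}
\dfrac1{P_d(q)(1-q^d)(1-q^{d+2})}&(d\text{ odd}),\\[3ex]
\dfrac{1+q^{d+3}}{P_d(q)(1-q^{d+1})(1-q^{2d+2})}&(d\text{ even}).
\end{cases}$$

*Proof.* Sum $q^\lambda$ over all the tuples in Corollary 1. For odd $d$ the variables are independent, and each contributes a geometric series.

For even $d$ the same is true of $k,c_1,\dots,c_d$. The triples $(a,b,c)$ with $c\ge1$, together with those with $c=0$ and $b-a\ge0$, contribute
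$$\frac{q^2}{(1-q^2)(1-q^{d+1})^2}+\frac1{(1-q^{d+1})(1-q^{2d+2})}
=\frac{1+q^{d+3}}{(1-q^2)(1-q^{d+1})(1-q^{2d+2})}.$$
Multiplying the contributions gives the formula. ∎

The first coefficients are shown below. They agree with Tables 1–6 of [6].

| $\lambda$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $d=2$ | 0 | 2 | 1 | 5 | 3 | 10 | 7 | 19 | 15 | 32 | 28 | 54 |
| $d=3$ | 0 | 2 | 1 | 5 | 3 | 10 | 7 | 19 | 15 | 33 | 28 | 56 |
| $d=4$ | 0 | 2 | 0 | 5 | 1 | 9 | 3 | 17 | 7 | 29 | 14 | 49 |

For odd $\lambda$, equation (4) forces $a+b\ge1$ and hence $\lambda\ge d$. This recovers the nonexistence theorem of [1].

For $d=2$ the generating function can be written as
$$\frac{(1+q^3)(1+q^5)}{(1-q^2)^2(1-q^4)^2(1-q^6)^2}.$$
Taking its odd part, dividing by $q$ and putting $t=q^2$ gives
$$\sum_{n\ge0}g(2n+1,2)\,t^n=\frac{t}{(1-t)^6(1+t)(1+t+t^2)^2}.$$
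This proves the empirical formula of C. Barker [3] for the number of nonisomorphic $OA(8n+4,4,2,2)$.

## References

1. J. R. Blum, J. A. Schatz and E. Seiden, On orthogonal arrays of odd index, *J. Combin. Theory* **9** (1970), 239–243.
2. K. N. Kilpatrick and D. A. Bulutoglu, Classification of 2-symbol orthogonal arrays of even-strength $t$ and $t+2$ columns up to OD-equivalence, *Australas. J. Combin.* **84** (2022), 388–397.
3. *The On-Line Encyclopedia of Integer Sequences*, entry A130145, https://oeis.org/A130145. Empirical generating function contributed by C. Barker, 2013.
4. E. D. Schoen, P. T. Eendebak and M. V. M. Nguyen, Complete enumeration of pure-level and mixed-level orthogonal arrays, *J. Combin. Des.* **18** (2010), 123–140.
5. E. Seiden and R. Zemach, On orthogonal arrays, *Ann. Math. Statist.* **37** (1966), 1355–1370.
6. J. Stufken and B. Tang, Complete enumeration of two-level orthogonal arrays of strength $d$ with $d+2$ constraints, *Ann. Statist.* **35** (2007), 793–814. arXiv:0708.1908.
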